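# Solutions in the Large in Incompressible Nonlinear Elasticity via the Leray–Schauder Degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Healey's global implicit function theorem for displacement problems in incompressible nonlinear elasticity, which provides unbounded branches of classical injective solutions. The original proof rests on the nonlinear Fredholm degree of Fitzpatrick, Pejsachowicz and Rabier. We show that the Leray–Schauder degree suffices. Subtracting a large multiple of the displacement from the equilibrium equation produces a diffeomorphism near any bounded branch. In the coordinates it defines, the problem is a compact perturbation of the identity. The hypotheses and conclusions are unchanged.

## 1. Introduction

Our purpose is to simplify the proof of the main results of Healey [12, Theorems 4.1 and 5.1]. These concern a strongly elliptic, incompressible body under live body forces and prescribed boundary placements. The first says that the local solution path through the unloaded state, cf. [20], either continues without bound in both directions or lies on a branch that stays connected when that state is removed. The second excludes the latter possibility for a star-shaped body whose energy is minimized only at rotations. This gives *solutions in the large*. The compressible problem was treated earlier by Healey and Rosakis [14], using the degree of [15], and by Healey [11], using the Leray–Schauder degree.

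The constraint $\det F=1$ is not quasilinear, so the usual reduction to a compact fixed-point problem is unavailable. For this reason [12] employs the $C^1$ Fredholm degree of [8], [22], whose construction involves parametrices, the parity of paths of Fredholm operators, and a substitute for the Sard–Smale theorem. Its use requires a Fredholm property and a lengthy properness estimate. The recent continuation results [13], [21] rely on the same degree.

We avoid this theory by leaving the constraint intact and changing variables. Write the field equations as $\mathcal F(\lambda,u,p)=0$, with load $\lambda$, displacement $u$ and pressure $p$, and put

$$\Phi(\lambda,u,p)=\big(\lambda,\ \mathcal F(\lambda,u,p)-\mu(u,0)\big).$$

For large $\mu$, Gårding's inequality makes $\Phi$ a local diffeomorphism at each point of a bounded branch. On the branch itself $\Phi=(\lambda,-\mu u,0)$, which is injective because the displacement determines the pressure. Hence $\Phi$ is a diffeomorphism near the whole branch, and it differs from $(\lambda,\mathcal F)$ by a compact map. Ellipticity and compactness are then needed only at solutions. A single degree computation on a fixed open set finishes the proof.

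The general devices behind this argument are known. A degree for compact perturbations of homeomorphisms goes back to Browder and Nussbaum [3], and charts that turn a Fredholm map into a compact perturbation of the identity appear in Elworthy and Tromba [6]; see also [2]. Appending a scalar equation to a continuation problem is the method of complementing maps [16], [7]. The separation argument is that of Rabinowitz [23], and the form of the alternative is that of [17]. Our contribution is the observation that $\Phi$ supplies an explicit chart for the incompressible problem, together with the resulting proof.

In Section 2 we formulate the problem, and in Section 3 we obtain the local path; the linear theory there follows [12]. Section 4 contains the new argument, and Section 5 gives the unbounded branches. We use no result of [12]. For completeness we also prove three facts that are quoted there: injectivity, the complementing condition, and uniqueness at zero load. Section 6 contains some final remarks.

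*Notation*

We write $GL^+$ and $U$ for the $3\times3$ matrices with positive and unit determinant, respectively. The product $A\cdot B=\operatorname{tr}(AB^T)$, like the dot product of vectors, is extended bilinearly to complex entries. The identity fourth-order tensor is $\mathcal I$. For a fourth-order tensor $\mathsf C$ we set $(\mathsf C\nabla^2h)_i=\mathsf C_{ijkl}\partial_j\partial_lh_k$, with summation over repeated indices. The $L^2$ and maximum norms on $\Omega$ are $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

## 2. Formulation

We adopt the hypotheses of [12]. Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^3$ boundary and outward unit normal $n$. The stored energy $W\in C^4(GL^+)$ satisfies $W_F(I)=0$ and $W(QF)=W(F)$ for $Q\in SO(3)$. The elasticity tensor $\mathsf C=d^2W/dF^2$ is strongly elliptic on the constraint: for some $\gamma>0$,

$$(a\otimes c)\cdot\mathsf C(F)[a\otimes c]\ge\gamma|a|^2|c|^2\quad\text{whenever }F\in U,\ \ a\cdot(\operatorname{Cof}F)c=0.\tag{2.1}$$

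The body force $b$ and the boundary placement $x\mapsto A(\lambda)x$ satisfy

$$b\in C^3(\mathbb R\times\mathbb R^{3\times3}\times\mathbb R^3\times\bar\Omega,\mathbb R^3),\quad A\in C^1(\mathbb R,U),\quad b(0,\cdot)\equiv0,\quad A(0)=I.\tag{2.2}$$

The deformation is $f(x)=A(\lambda)x+u(x)$, its gradient is $F=A(\lambda)+\nabla u$, and the stress is $S=W_F(F)-p\operatorname{Cof}F$. By the Piola identity $\nabla\cdot\operatorname{Cof}F=0$, the equilibrium problem reads

$$\begin{aligned}\mathsf C(F)\nabla^2u-(\operatorname{Cof}F)\nabla p+b(\lambda,\nabla u,u,x)&=0&&\text{in }\Omega,\\ \det F-1&=0&&\text{in }\Omega,\\ u&=0&&\text{on }\partial\Omega.\end{aligned}\tag{2.3}$$

Fix $0<\alpha<1$, let $C^{1,\alpha}_a$ denote the functions in $C^{1,\alpha}(\bar\Omega)$ with mean zero, and define

$$X=\{u\in C^{2,\alpha}(\bar\Omega,\mathbb R^3):u|_{\partial\Omega}=0\}\times C^{1,\alpha}_a,\qquad Y=C^\alpha(\bar\Omega,\mathbb R^3)\times C_a^{1,\alpha}.$$

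We write $w=(u,p)$, $z=(\lambda,w)$ and $F_z=A(\lambda)+\nabla u$. Let $\mathcal O\subset\mathbb R\times X$ be the open set where $\det F_z>0$ on $\bar\Omega$.

The Piola identity gives $\int_\Omega\operatorname{Cof}F_z\cdot\nabla h\,dx=0$ whenever $h|_{\partial\Omega}=0$. Hence $\int_\Omega\det(A(\lambda)+t\nabla u)\,dx$ is independent of $t$, and $\det F_z-1$ has mean zero. The left sides of the first two equations in (2.3) therefore define a map

$$\mathcal F:\mathcal O\to Y.$$

This map is $C^1$, because composition with a $C^2$ function is a $C^1$ operation on $C^1(\bar\Omega)\subset C^\alpha(\bar\Omega)$, while $\det$ and $\operatorname{Cof}$ are polynomials on the algebra $C^{1,\alpha}(\bar\Omega)$. We set

$$\mathbb S=\mathcal F^{-1}(0),\qquad T(z)=D_w\mathcal F(z),\qquad J(u,p)=(u,0).$$

Note that $0\in\mathbb S$ and that $J:X\to Y$ is compact.

The following is classical, cf. [4, Section 5.5].

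**Lemma 2.1.** *For each $z\in\mathbb S$, the deformation $f$ is injective on $\bar\Omega$.*

**Proof.** Write $A=A(\lambda)$. Since $\det\nabla f=1$, a point $y\notin A(\partial\Omega)$ has exactly $\deg(f,\Omega,y)$ preimages, where $\deg$ is the Brouwer degree. By the boundary condition this equals $\deg(A,\Omega,y)$, which is $1$ for $y\in A\Omega$ and $0$ for $y\notin A\bar\Omega$. Thus the open set $f(\Omega)$ lies in $A\bar\Omega$, hence in its interior $A\Omega$, and $f$ is injective on $\Omega$. Finally, $f$ maps $\partial\Omega$ injectively onto $A(\partial\Omega)$, which is disjoint from $A\Omega$. □

## 3. Local Solution Path

For $z\in\mathbb S$, $F=F_z$ and $t\in[0,1]$, put $\mathsf C_t=(1-t)\mathsf C(F)+t\mathcal I$. We consider operators $L:X\to Y$ of the form

$$L[h,r]=\big(\mathsf C_t\nabla^2h-(\operatorname{Cof}F)\nabla r+\ell[h],\ \operatorname{Cof}F\cdot\nabla h\big),\tag{3.1}$$

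where $\ell$ is a differential operator of order at most one with $C^\alpha$ coefficients. Each $T(z)-\mu J$ has this form, with $t=0$. Applying (2.1) to real and imaginary parts gives

$$\operatorname{Re}\,(\bar a\otimes c)\cdot\mathsf C_t[a\otimes c]\ge\min(\gamma,1)|a|^2|c|^2\quad\text{if }a\in\mathbb C^3,\ c\in\mathbb R^3,\ a\cdot(\operatorname{Cof}F)c=0.\tag{3.2}$$

**Lemma 3.1.** *For each operator (3.1) there is a constant $C$ such that*

$$\|(h,r)\|_X\le C\big(\|L[h,r]\|_Y+\|(h,r)\|_\infty\big)\quad\text{for all }(h,r)\in X.\tag{3.3}$$

*Consequently, if $L$ is injective, then it is bounded below.*

**Proof.** Take the Douglis–Nirenberg weights $(0,0,0,-1)$ for the equations and $(2,2,2,1)$ for the unknowns. The coefficients are $C^\alpha$ in the first three equations and $C^{1,\alpha}$ in the fourth. Freeze them at $x_0\in\bar\Omega$, put $M=\operatorname{Cof}F(x_0)$, and consider

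$$\nabla\cdot(\mathsf C_t[\nabla h]-rM)=0,\qquad M\cdot\nabla h=0.\tag{3.4}$$

In three dimensions, the Schauder estimate of Agmon, Douglis and Nirenberg [1, Theorem 9.3] gives (3.3) provided that (3.4) has no nonzero solution of either of the following types:

(a) $(h,r)=e^{ic\cdot x}(a,\zeta)$, with $0\ne c\in\mathbb R^3$ (ellipticity);

(b) for $x_0\in\partial\Omega$ and $n=n(x_0)$, $(h,r)=e^{i\xi\cdot x}(v(s),q(s))$, with $s=-n\cdot x\ge0$, real $\xi\ne0$ orthogonal to $n$, $v(0)=0$, and $(v,q)$ decaying exponentially (the complementing condition).

In case (a) we have $a\cdot Mc=0$. Multiplying the first equation by $\bar a$ and using (3.2) gives $a=0$, and then $\zeta=0$.

In case (b), $\nabla h=e^{i\xi\cdot x}G(s)$ with $G=iv\otimes\xi-v'\otimes n$, and $M\cdot G=0$. Multiplying by $\bar h$ and integrating by parts in $s$, we find $\int_0^\infty\bar G\cdot\mathsf C_t[G]\,ds=0$. Extend $v$ by zero to $s<0$. The Fourier transform of $G$ is then $i\hat v(\sigma)\otimes(\xi-\sigma n)$, and $\hat v(\sigma)\cdot M(\xi-\sigma n)=0$. Plancherel's theorem and (3.2) give $v=0$. Hence $\nabla r=0$, and $q=0$ because $\xi\ne0$.

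The last assertion follows from (3.3) and the compact embedding of $X$ in the continuous functions. □

We use the method of continuity in the following form. *If a continuous family of operators over a connected parameter set consists of operators that are bounded below, and one of them is invertible, then all are.* Indeed, the Neumann series shows that the parameters giving invertible operators form an open and closed set.

**Proposition 3.2.** *The operator $T(0)-\mu J$ is invertible for every $\mu\ge0$.*

**Proof.** Take $z=0$ in (3.1) and consider

$$L_{t,\mu}[h,r]=(\mathsf C_t\nabla^2h-\nabla r-\mu h,\ \nabla\cdot h),\qquad 0\le t\le1,\quad\mu\ge0.$$

By (2.2), $L_{0,\mu}=T(0)-\mu J$. If $L_{t,\mu}[h,r]=0$, then

$$\int_\Omega\nabla h\cdot\mathsf C_t[\nabla h]\,dx+\mu\|h\|_2^2=0.$$

As in [18], extend $h$ by zero and take its Fourier transform, which satisfies $\hat h(c)\cdot c=0$. By (3.2), the integral is at least $\min(\gamma,1)\|\nabla h\|_2^2$. Thus $h=0$, and then $r=0$. By Lemma 3.1, every $L_{t,\mu}$ is bounded below.

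Now $L_{1,0}$ is the Stokes operator. It is a classical theorem that $\Delta h-\nabla r=\tau$, $\nabla\cdot h=\rho$ has a solution $(h,r)\in X$ for every $(\tau,\rho)\in Y$; see [24] and [9, Section IV.7]. The method of continuity completes the proof. □

The implicit function theorem now yields

**Proposition 3.3.** *There are $\varepsilon>0$ and a $C^1$ curve $\lambda\mapsto(\lambda,\tilde w(\lambda))\in\mathbb S$, $|\lambda|\le\varepsilon$, with $\tilde w(0)=0$, such that*

$$\mathcal P=\{(\lambda,\tilde w(\lambda)):|\lambda|<\varepsilon\}$$

*is relatively open in $\mathbb S$.*

We denote by $\mathcal P^\pm$ the part of $\mathcal P$ on which $\pm\lambda>0$.

## 4. Global Continuation

Let $\mathcal C$ be the component of $\mathbb S$ containing $\mathcal P$, and let $\mathcal C^\pm$ be the component of $\mathbb S\setminus\{0\}$ containing $\mathcal P^\pm$.

**Theorem 4.1.** *The branch $\mathcal C$ is locally compact, and the deformation associated with each of its points is injective on $\bar\Omega$. Moreover, either*

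(i) *$\mathcal C=\mathcal C^+\cup\{0\}\cup\mathcal C^-$, where $\mathcal C^+$ and $\mathcal C^-$ are disjoint and each is unbounded in $\mathbb R\times X$, or*

(ii) *$\mathcal C\setminus\{0\}$ is connected.*

The proof uses two lemmas. The first is a frozen-coefficient argument of the kind used for properness in [12], [13]. It is short because it concerns only solutions.

**Lemma 4.2.** *Every bounded sequence in $\mathbb S$ has a subsequence that converges in $\mathbb R\times X$ to a point of $\mathbb S$.*

**Proof.** Let $z_j=(\lambda_j,u_j,p_j)\in\mathbb S$ be bounded. Along a subsequence, $\lambda_j\to\lambda$, $u_j\to u$ in $C^2$ and $p_j\to p$ in $C^1$. The Hölder bounds and the equations pass to the limit, so $z=(\lambda,u,p)\in\mathbb S$. Let $F_j,F$ and $b_j,b$ be the corresponding deformation gradients and body forces, and put $(h_j,r_j)=(u_j-u,p_j-p)$.

Differentiating the constraint gives $\operatorname{Cof}F_j\cdot\partial_k\nabla u_j=0$, and likewise for $z$. Hence

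$$\begin{aligned}\mathsf C(F)\nabla^2h_j-(\operatorname{Cof}F)\nabla r_j&=(\mathsf C(F)-\mathsf C(F_j))\nabla^2u_j-(\operatorname{Cof}F-\operatorname{Cof}F_j)\nabla p_j+b-b_j,\\ \partial_k(\operatorname{Cof}F\cdot\nabla h_j)&=(\operatorname{Cof}F-\operatorname{Cof}F_j)\cdot\partial_k\nabla u_j+(\partial_k\operatorname{Cof}F)\cdot\nabla h_j.\end{aligned}$$

Each term on the right is a factor tending to zero in $C^1$ times a factor bounded in $C^\alpha$, so it tends to zero in $C^\alpha$. Also $\operatorname{Cof}F\cdot\nabla h_j\to0$ uniformly. Thus (3.3), with $t=0$ and $\ell=0$, gives $(h_j,r_j)\to0$ in $X$. □

The second lemma provides the change of variables.

**Lemma 4.3.** *Let $\mathcal K\subset\mathbb S$ be compact and connected, with $0\in\mathcal K$. There are $\mu>0$ and a bounded open set $\mathcal N$, with $\mathcal K\subset\mathcal N\subset\mathcal O$, such that*

$$\Phi(\lambda,w)=(\lambda,\ \mathcal F(\lambda,w)-\mu Jw)$$

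*is a $C^1$ diffeomorphism of $\mathcal N$ onto an open subset of $\mathbb R\times Y$.*

**Proof.** The values $F_z(x)$, for $z\in\mathcal K$ and $x\in\bar\Omega$, form a compact subset of $U$. For $F$ in this set and $\kappa$ large enough,

$$(a\otimes c)\cdot\mathsf C(F)[a\otimes c]+\kappa\big(\operatorname{Cof}F\cdot(a\otimes c)\big)^2\ge\tfrac\gamma2|a|^2|c|^2\quad\text{for all }a,c\in\mathbb R^3.\tag{4.1}$$

Indeed, on the compact set of triples $(F,a,c)$ with $|a|=|c|=1$ for which the first term is at most $\gamma/2$, the squared factor has no zero by (2.1).

Condition (4.1) is the Legendre–Hadamard condition for $\mathsf C(F)+\kappa\operatorname{Cof}F\otimes\operatorname{Cof}F$. Gårding's inequality [10, Chapter 3] therefore gives

$$\int_\Omega\Big(\nabla h\cdot\mathsf C(F_z)[\nabla h]+\kappa(\operatorname{Cof}F_z\cdot\nabla h)^2\Big)dx\ge\nu\|\nabla h\|_2^2-C_1\|h\|_2^2\tag{4.2}$$

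for all $h\in H_0^1(\Omega,\mathbb R^3)$. The constants $\nu>0$ and $C_1$ depend only on $\Omega$, $\gamma$, and a bound and modulus of continuity for the coefficients. Hence they are uniform for $z\in\mathcal K$.

Suppose that $z\in\mathcal K$ and $(T(z)-\mu J)[h,r]=0$. The second component says that $\operatorname{Cof}F_z\cdot\nabla h=0$. Multiply the first by $h$ and integrate by parts. The pressure term drops out by the Piola identity, and we obtain

$$\int_\Omega\nabla h\cdot\mathsf C(F_z)[\nabla h]\,dx+\mu\|h\|_2^2\le C_2\|h\|_2\big(\|\nabla h\|_2+\|h\|_2\big),$$

with $C_2$ independent of $z$ and $\mu$. Fix $\mu>C_1+C_2+C_2^2/(4\nu)$. Then (4.2) forces $h=0$, and hence $r=0$.

By Lemma 3.1, $T(z)-\mu J$ is bounded below for every $z\in\mathcal K$. It is invertible at $z=0$ by Proposition 3.2, hence on all of $\mathcal K$ by the method of continuity. The inverse function theorem shows that $\Phi$ is a local diffeomorphism at each point of $\mathcal K$.

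On $\mathcal K$ we have $\Phi(\lambda,u,p)=(\lambda,-\mu u,0)$. For a solution, $\lambda$ and $u$ determine $\nabla p$ through (2.3), and therefore determine $p$. So $\Phi$ is injective on $\mathcal K$.

It follows that $\Phi$ is injective near $\mathcal K$. Otherwise there are points $z_j\ne z_j'$ approaching $\mathcal K$ with $\Phi(z_j)=\Phi(z_j')$. Along a subsequence they converge to points of $\mathcal K$ with the same image, hence to the same point, which contradicts local injectivity there. We take $\mathcal N$ to be a sufficiently small neighborhood of $\mathcal K$. □

We recall the two topological tools that we need.

*Whyburn's lemma* [25, Chapter I]: if no connected subset of a compact metric space meets both of two given closed sets, then the space is the disjoint union of two compact sets, one containing each.

*The Leray–Schauder degree* [5, §8]: $\deg(H,\mathcal U,0)$ is defined when $\mathcal U$ is a bounded open subset of a Banach space, $H-\mathrm{id}$ is continuous on $\bar{\mathcal U}$ with relatively compact range, and $H\ne0$ on $\partial\mathcal U$. It has the excision property, it is invariant under compact homotopies without boundary zeros, and it vanishes if $H$ has no zero. It equals $\pm1$ on small balls about a zero at which $H$ has an invertible derivative.

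**Proof of Theorem 4.1.** Local compactness and injectivity follow from Lemmas 4.2 and 2.1. We assume that (ii) fails and prove (i).

*Step 1: Decomposition.* Every nonempty, relatively open and closed subset of $\mathcal C\setminus\{0\}$ contains $\mathcal P^+$ or $\mathcal P^-$. Otherwise it would miss the neighborhood $\mathcal P$ of $0$, and so be a proper open and closed subset of $\mathcal C$. Thus there cannot be three disjoint such sets. Since $\mathcal C\setminus\{0\}$ is disconnected, it has exactly two components, one containing $\mathcal P^+$ and the other $\mathcal P^-$. These are $\mathcal C^+$ and $\mathcal C^-$.

Suppose now that $\mathcal C^+$ is bounded. The set $\mathcal K=\mathcal C^+\cup\{0\}$ is connected and closed in $\mathbb S$, and it is compact by Lemma 4.2. Let $\mu$, $\mathcal N$ and $\Phi$ be as in Lemma 4.3.

*Step 2: Separation.* The set $\mathcal Q=(\mathbb S\cap\bar{\mathcal N})\setminus\mathcal P$ is compact. A connected subset of $\mathcal Q$ that meets $\mathcal C^+$ lies in $\mathcal C^+$, and therefore misses $\mathcal C^-\cup\partial\mathcal N$. By Whyburn's lemma, $\mathcal Q$ is the disjoint union of compact sets

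$$\mathcal Q^+\supset\mathcal Q\cap\mathcal C^+,\qquad\mathcal Q^-\supset\mathcal Q\cap(\mathcal C^-\cup\partial\mathcal N).$$

Put $\Sigma^\pm=\mathcal Q^\pm\cup\overline{\mathcal P^\pm}$. These sets are compact. Since $\overline{\mathcal P^\pm}\subset\mathcal C^\pm\cup\{0\}$, they satisfy

$$\Sigma^+\subset\mathcal N,\qquad\Sigma^+\cap\Sigma^-=\{0\},\qquad\mathbb S\cap\mathcal N\subset\Sigma^+\cup\Sigma^-.$$

Define

$$\phi(z)=\operatorname{dist}(z,\Sigma^-)-\operatorname{dist}(z,\Sigma^+).$$

Then $\phi(0)=0$, and $\pm\phi>0$ on $\Sigma^\pm\setminus\{0\}$. In particular, $\phi$ has the same sign as $\lambda$ on $\mathcal P$.

*Step 3: Degree.* For a bounded continuous function $\psi:\mathcal N\to\mathbb R$, define $H_\psi=(\psi,\mathcal F)\circ\Phi^{-1}$ on $\Phi(\mathcal N)$. Writing $z=(\lambda,w)=\Phi^{-1}(\eta)$, we have

$$H_\psi(\eta)=\eta+\big(\psi(z)-\lambda,\ \mu Jw\big).$$

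Since $\mathcal N$ is bounded and $J$ is compact, $H_\psi$ is a compact perturbation of the identity on $\mathbb R\times Y$. Its zeros are the images under $\Phi$ of the solutions in $\mathcal N$ at which $\psi=0$.

Let $\mathcal U$ be a bounded open neighborhood of the compact set $\Phi(\Sigma^+)$, with $\bar{\mathcal U}\subset\Phi(\mathcal N)$. For $t\ge0$, all zeros of $H_{\phi-t}$ lie in $\Phi(\Sigma^+)\subset\mathcal U$, and for large $t$ there are none. Therefore

$$\deg(H_\phi,\mathcal U,0)=0.\tag{4.3}$$

On the other hand, the only zero of $H_\phi$ is $\Phi(0)=0$. Take a small ball $B\subset\mathcal U$ about $0$ such that $\mathbb S\cap\Phi^{-1}(\bar B)\subset\mathcal P$. Because $\phi$ and $\lambda$ have the same sign on $\mathcal P$, the homotopy $H_{(1-t)\phi+t\lambda}$, $0\le t\le1$, vanishes in $\bar B$ only at $0$. By Proposition 3.2, $H_\lambda=(\lambda,\mathcal F)\circ\Phi^{-1}$ has an invertible derivative at $0$. Hence

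$$\deg(H_\phi,\mathcal U,0)=\deg(H_\phi,B,0)=\deg(H_\lambda,B,0)=\pm1,$$

which contradicts (4.3).

Thus $\mathcal C^+$ is unbounded. The same argument, with the signs interchanged and $-\lambda$ in place of $\lambda$ in the last homotopy, applies to $\mathcal C^-$. □

## 5. Unbounded Solution Branches

We now add the two further hypotheses of [12], namely

$$W(F)>W(I)=0\quad\text{for all }F\in U\setminus SO(3),\tag{5.1}$$

$$x\cdot n(x)>0\quad\text{for all }x\in\partial\Omega.\tag{5.2}$$

**Theorem 5.1.** *Under the hypotheses of Section 2, together with (5.1) and (5.2), alternative (i) of Theorem 4.1 holds and (ii) does not. Moreover, $\mathcal C^+\subset(0,\infty)\times X$ and $\mathcal C^-\subset(-\infty,0)\times X$.*

**Proof.** We first show that $w=0$ is the only solution at $\lambda=0$. The argument is that of Knops and Stuart [19].

Let $(0,u,p)\in\mathbb S$, so that $F=I+\nabla u$. The stress $S$ is $C^1$ on $\bar\Omega$, and $\nabla\cdot S=0$. Since $\operatorname{Cof}F\cdot\partial_kF=0$, we have $\partial_k(W(F))=S\cdot\partial_kF$. Therefore

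$$\nabla\cdot\Big(W(F)\,x+S^T\big(u-(\nabla u)x\big)\Big)=3W(F).$$

On $\partial\Omega$ we have $u=0$ and $\nabla u=a\otimes n$, where $a=(\nabla u)n$. The divergence theorem gives

$$3\int_\Omega W(F)\,dx=\int_{\partial\Omega}(x\cdot n)\big(W(F)-S\cdot(a\otimes n)\big)\,dA.\tag{5.3}$$

At a boundary point, $1=\det F=1+a\cdot n$. Thus $F_t=I+t\,a\otimes n$ lies in $U$ for all $t$, and differentiation gives $\operatorname{Cof}F_t\cdot(a\otimes n)=0$. By (2.1), the function $g(t)=W(F_t)$ is convex. Consequently

$$W(F)-S\cdot(a\otimes n)=g(1)-g'(1)\le g(0)=0.$$

Now (5.2) and (5.3) give $\int_\Omega W(F)\,dx\le0$. By objectivity, $W=0$ on $SO(3)$, so (5.1) forces $F\in SO(3)$ throughout $\Omega$. Hence

$$0=|F|^2-3=2\,\nabla\cdot u+|\nabla u|^2.$$

Integrating over $\Omega$, we obtain $u=0$, and then $p=0$ by (2.3).

It follows that $\lambda$ does not vanish on $\mathcal C\setminus\{0\}$. Since it takes both signs there, (ii) fails and (i) holds. Finally, $\lambda$ has constant sign on each of the connected sets $\mathcal C^\pm$. □

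## 6. Concluding Remarks

Theorem 5.1 gives solutions in the large in each direction of loading. Either $\mathcal C^+$ contains a classical injective solution for every $\lambda>0$, or it contains such solutions of arbitrarily large norm over a bounded interval of loads. The same holds for $\mathcal C^-$ and $\lambda<0$.

We used ellipticity only at solutions, where $\det F=1$ and (2.1) applies. This also disposes of a technical point in [12], where the Fredholm property is stated on all of $\mathbb R\times X$. Some restriction of the domain is needed there: however $W$ is extended, if $F_z$ vanishes on a ball, then the linearization annihilates every $(0,r)\in X$ with $r$ supported in that ball. In our proof the only open set on which $\mathcal F$ is examined is the neighborhood $\mathcal N$, and nothing is required of its topology.

The Dirichlet condition is essential to our method, since it allows (4.2) to follow from strong ellipticity alone. With traction conditions that inequality can fail, and the present argument does not replace Fredholm degree theory for such problems.
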